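\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Fully nonlinear singular-degenerate parabolic equations]
{On $W^{2,1}_p$-solvability and maximal regularity for fully nonlinear
singular-degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t-\omega(x)F(D^2u,x,t)=f$, where $F$ is uniformly
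elliptic and the weight $\omega$ may vanish or blow up. For $p\ge n+1$ and every
$\omega\in A_{p/(p-1)}$, we prove that the Cauchy--Dirichlet problem is uniquely
solvable in the natural weighted $W^{2,1}_p$-space if $F$ is convex and has small
mean oscillation in $x$ and in $t$. No condition is placed on the oscillation of
$\omega$, and no larger Muckenhoupt class is admissible. The main step is a
maximal regularity theorem: if $F$ is independent of $t$, then $u_t$ is as
integrable as $f$, even when $F$ is neither convex nor concave and is only
measurable in $x$. This theorem appears to be new already for $\omega\equiv1$.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper develops an $L^p$-theory for fully nonlinear parabolic equations whose
diffusion is multiplied by a Muckenhoupt weight. For linear equations of this
type, Fang and Phan \cite{FP} recently proved a $W^{2,\varepsilon}$-estimate,
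assuming that the weight lies in $A_{1+1/n}$ and has small mean oscillation. They
presented it as a foundation for a future fully nonlinear $L^p$-theory. We obtain
such a theory here, without the smallness assumption on the weight. It rests on
an estimate of the time derivative that requires no convexity and that reduces
the parabolic problem to the elliptic one.

Weights of this kind describe media in which the diffusivity or the heat capacity
degenerates, blows up, or jumps between materials; see \cite{FP,FP2} for models.
In such media the weight need not be close to a constant at any scale.

\smallskip
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded $C^{1,1}$ domain, and put
$\Omega_T=\Omega\times(-T,0)$, with parabolic boundary $\partial'\Omega_T$. We
consider
\begin{equation}\label{eqn}
u_t-\omega(x)F(D^2u,x,t)=f\quad\text{in }\Omega_T,\qquad
u=0\quad\text{on }\partial'\Omega_T .
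\end{equation}
Let $\bS$ be the space of symmetric $n\times n$ matrices with the Euclidean norm.
The function $F$ is measurable in $(x,t)$ and, for some $\nu\in(0,1)$,
\begin{equation}\label{ell}
F(0,x,t)=0,\qquad \nu\tr M'\le F(M+M',x,t)-F(M,x,t)\le\nu^{-1}\tr M'
\end{equation}
for all $M,M'\in\bS$ with $M'\ge0$. We fix $p\in[n+1,\infty)$, write
$p'=p/(p-1)$, and assume that
\begin{equation}\label{Ap}
[\omega]_{A_{p'}}=\sup_{B}\Big(\fint_B\omega\,dx\Big)
\Big(\fint_B\omega^{1-p}\,dx\Big)^{\frac1{p-1}}\le K_0 ,
\end{equation}
where $B$ runs over all balls in $\R^n$. We denote by $L^p(U,\omega)$ the
Lebesgue space on $U$ with weight $\omega$, and set
\[
\cW^{2,1}_p(\Omega_T,\omega)=\big\{u\in L^1_{\rm loc}(\Omega_T):\
D^2u\in L^p(\Omega_T,\omega),\ u_t\in L^p(\Omega_T,\omega^{1-p})\big\}.
\]
For $p=n+1$, these are the class of weights and the function space of \cite{FP}.

To measure the oscillation of $F$, we put
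$\beta(F_1,F_2)=\sup_{M\ne0}|F_1(M)-F_2(M)|/|M|$ and use two conditions.
\begin{itemize}
\item[(X)] For all $t$, $x_0\in\Omega$ and $r\le R_0$, there is a convex function
$\bar F(M)$ satisfying \eqref{ell} such that
$\fint_{\Omega\cap B_r(x_0)}\beta(F(\cdot,x,t),\bar F)\,dx\le\theta_1$.
\item[(T)] For every interval $J\subset(-T,0)$ with $|J|\le T_0$, there is a
function $\bar F(M,x)$ satisfying \eqref{ell} such that
$\fint_J\beta(F(\cdot,x,t),\bar F(\cdot,x))\,dt\le\theta_2$ for a.e.\ $x\in\Omega$.
\end{itemize}
Condition (X) is Krylov's relaxed convexity and VMO condition \cite{Kr13}.
Condition (T) is automatic if $F$ does not depend on $t$. Our first result is the
following.

\begin{theorem}[Weighted $W^{2,1}_p$-solvability]\label{thm-W2p}
Let $p\ge n+1$, $\nu\in(0,1)$, $K_0\ge1$ and $R_0\in(0,1]$. There are positive
constants $\theta_1=\theta_1(n,\nu,p,K_0,\Omega)$ and
$\theta_2=\theta_2(n,\nu,p,K_0,\Omega,R_0)$ with the following property. Assume
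\eqref{ell}, \eqref{Ap}, \textup{(X)}, and \textup{(T)} with some $T_0>0$. Then
for each $f\in L^p(\Omega_T,\omega^{1-p})$, problem \eqref{eqn} has a unique
solution $u\in\cW^{2,1}_p(\Omega_T,\omega)\cap C(\overline\Omega_T)$, and
\begin{equation}\label{W2p}
\|u_t\|_{L^p(\Omega_T,\omega^{1-p})}+\|D^2u\|_{L^p(\Omega_T,\omega)}
\le N\|f\|_{L^p(\Omega_T,\omega^{1-p})},
\end{equation}
where $N=N(n,\nu,p,K_0,\Omega,R_0,T_0,T)$.
\end{theorem}

\begin{remark}\label{rem}\rm
(a) The theorem covers Bellman operators $\sup_\alpha a^\alpha_{ij}(x,t)M_{ij}$
with uniformly equicontinuous coefficients. The substitution $u\mapsto-u$ gives
the corresponding result for concave operators.

(b) The weights $|x|^\alpha$ with $-n<\alpha<\frac n{p-1}$ and $|x_1|^\alpha$ with
$-1<\alpha<\frac1{p-1}$ satisfy \eqref{Ap}. So does every $A_1$ weight, and in
particular every measurable function lying between two positive constants.

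(c) The class $A_{p'}$ is optimal in the Muckenhoupt scale. The weight
$|x|^{n/(p-1)}$ belongs to $A_q$ for every $q>p'$. For this weight,
Theorem \ref{thm-W2p} and Theorem \ref{thm-max} below both fail with
$F(M)=\tr M$. This is proved in Appendix \ref{app-sharp}.
\end{remark}

For $\omega\equiv1$, $W^{2,1}_p$-estimates go back to Wang \cite{Wang}, following
Caffarelli \cite{Caf}. Solvability was proved by Crandall, Kocan and
\'Swi\k{e}ch \cite{CKS}, and for VMO coefficients by Dong, Krylov and Li
\cite{DKL} and Krylov \cite{Kr18,KrBook}. Dong and Krylov \cite{DK} put
Muckenhoupt weights in the norms, while the equation remains uniformly parabolic.
These results do not allow a rough factor $\omega$ in the equation, even one that
is bounded above and below. On the other hand, \cite{DKL,Kr18} measure the
oscillation of $F$ jointly in $(x,t)$, which is weaker than (X) and (T).

\smallskip
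In those works the $L^p$ bound for $u_t$ comes together with a bound for $D^2u$.
The latter is false for general nonconvex $F$ and large $p$, by the examples of
Nadirashvili and Vl\u{a}du\c{t} \cite{NV}. Our second result shows that the bound
for $u_t$ survives.

\begin{theorem}[Maximal regularity without convexity]\label{thm-max}
Let $p\ge n+1$, let $\omega$ satisfy \eqref{Ap}, and let $F=F(M,x)$ satisfy
\eqref{ell}. For each $f\in L^p(\Omega_T,\omega^{1-p})$ there is
$u\in C(\overline\Omega_T)$, vanishing on $\partial'\Omega_T$, whose weak time
derivative satisfies
\begin{equation}\label{max}
\|u_t\|_{L^p(\Omega_T,\omega^{1-p})}\le N(n,\nu,p,K_0,\Omega)\,
\|f\|_{L^p(\Omega_T,\omega^{1-p})},
\end{equation}
and such that, for a.e.\ $t$, $u(\cdot,t)$ is an $L^n$-viscosity solution of
\begin{equation}\label{slice}
F(D^2u,x)=\omega^{-1}(u_t-f)(\cdot,t)\quad\text{in }\Omega .
\end{equation}
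If $F$, $f$, $\omega$ are continuous and $\omega>0$, then $u$ is also a viscosity
solution of \eqref{eqn} in the usual sense.
\end{theorem}

We refer to \cite{CCKS} for $L^n$-viscosity solutions. Uniqueness is not claimed
in this generality. For $\omega\equiv1$, $F=F(M)$ and $f\in C(\overline\Omega_T)$,
the viscosity solution is unique. In that case the theorem says that
\[
\|u_t\|_{L^p(\Omega_T)}\le N\|f\|_{L^p(\Omega_T)},\qquad n+1\le p<\infty,
\]
for every uniformly parabolic equation $u_t-F(D^2u)=f$. In general, the right side
of \eqref{slice} belongs to $L^p(\Omega,\omega)\subset L^n(\Omega)$, so elliptic
regularity theorems can be applied on almost every time slice.

\smallskip
We now recall related work. The closest results are the Harnack inequality of Cho,
Fang and Phan \cite{CFP} and the $W^{2,\varepsilon}$-estimate of \cite{FP}. Both
are linear, and both assume small oscillation of $\omega$. The same assumption is
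made in the divergence form $L^p$-theory of \cite{FP2}. For linear equations with
powers of the distance to the boundary as weights, see \cite{DPT}. For linear
operators independent of time, maximal regularity can be approached through heat
kernel bounds \cite{HP}; see \cite{Es00} for such bounds in non-divergence form.
That approach does not apply to \eqref{eqn}. For nonconvex equations with data
regular in time, it is classical that time differences solve a linear equation, so
that $u_t$ is H\"older continuous; Andrews \cite{And} combined this with elliptic
theory in two dimensions. We are not aware of an earlier estimate like
\eqref{max} for nonconvex equations with $f$ merely in $L^p$.

\smallskip
The proof freezes neither $\omega$ nor the $x$-dependence of $F$. We compare $u$
only with its own time translates. The function $w_s=u(x,t)-u(x,t-s)$ solves a
linear equation with measurable coefficients. A Krylov--Safonov estimate for $w_s$
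shows that the time averages of $u_t$ vary little in $x$. A Lin type estimate for
$\partial_tw_s$ shows that $u_t$ stays close to its time averages. Together they
bound the sharp function of $u_t$. The use of Lin's estimate \cite{Lin} in a sharp
function argument is due to Krylov; see \cite{DKL,KrBook}.

The linear estimates are needed for arbitrary weights, so we prove them here. We
use the cylinders of \cite{CFP} and the methods of Krylov--Safonov \cite{KS}, Evans
\cite{Ev} and Lin \cite{Lin}. The endpoint $p=n+1$ also requires the argument of
Fabes--Stroock \cite{FS}, as in Escauriaza's work \cite{Es93}.

\smallskip
Section \ref{sec-pre} collects preliminaries, and Section \ref{sec-lin} contains
the linear estimates. The estimate of $u_t$ is proved in Section \ref{sec-time},
and the two theorems in Section \ref{sec-proof}. Appendix \ref{app-sharp} proves
Remark \ref{rem}(c), and Appendix \ref{app-ell} proves a weighted elliptic
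estimate.

\section{Preliminaries}\label{sec-pre}

The letters $N$ and $c$ denote positive constants that depend only on
$n,\nu,p,K_0$, on any parameters indicated, and from Section \ref{sec-time} onward
on $\Omega$.

\subsection{Muckenhoupt weights and weighted parabolic cylinders}
We use two measures on $\R^{n+1}$,
\[
d\mu=\omega^{-n}\,dx\,dt,\qquad dm=\omega^{1-p}\,dx\,dt .
\]
By H\"older's inequality $[\omega]_{A_{1+1/n}}\le K_0$. Hence
$\omega^{-n}\in A_{n+1}$ and $\omega^{1-p}\in A_p$. Let $Q$ be the product of a ball
or a cube with a bounded interval, and let $E\subset Q$. The H\"older and reverse
H\"older inequalities \cite[Chapter 7]{Gra} give, for some $\varepsilon_0>0$,
\begin{equation}\label{Ainf}
c\Big(\frac{|E|}{|Q|}\Big)^{p}\le\frac{\mu(E)}{\mu(Q)},\ \frac{m(E)}{m(Q)}
\le N\Big(\frac{|E|}{|Q|}\Big)^{\varepsilon_0}.
\end{equation}
Moreover, for $\phi\ge0$,
\begin{equation}\label{mu-m}
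\fint_Q\phi\,d\mu\le N\Big(\fint_Q\phi^{\frac p{n+1}}\,dm\Big)^{\frac{n+1}p}.
\end{equation}
Indeed, put $\vartheta=(n+1)/p$. Then
$\omega^{-n}=(\omega^{1-p})^{\vartheta}\omega^{1-\vartheta}$, so it suffices to
apply H\"older's inequality and to note that, by \eqref{Ap} and Jensen's inequality,
$(\fint_Q\omega^{1-p})^{\vartheta}(\fint_Q\omega)^{1-\vartheta}
\le N(\fint_Q\omega)^{-n}\le N\fint_Q\omega^{-n}$.

Following \cite{CFP}, for $X=(x,t)$ we set
\[
h_r(x)=r^2\Big(\fint_{B_r(x)}\omega^{-n}\Big)^{1/n},\qquad
C_r(X)=B_r(x)\times(t-h_r(x),t),\qquad C_r=C_r(0).
\]
If $B_\rho(y)\subset B_r(x)$, then \eqref{Ainf} gives
\begin{equation}\label{height}
c(\rho/r)^{p+1}\le\frac{h_\rho(y)}{h_r(x)}
\le\min\big\{\rho/r,\ N(\rho/r)^{1+\varepsilon_0}\big\}.
\end{equation}
We also have
\begin{equation}\label{size}
h_r(x)\int_{B_r(x)}\omega\le Nr^{n+2},\qquad r^n\mu(C_r(X))=|B_1|\,h_r(x)^{n+1}.
\end{equation}
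Translations and separate dilations of $x$ and $t$ preserve the form of the
equation and \eqref{Ap}. They transform any given $C_r(X)$ into $C_1$ with
$h_1(0)=1$. We call this \emph{normalizing} $C_r(X)$.

A weight is \emph{regular} if it is smooth and lies between two positive
constants. By truncation and mollification \cite[Propositions 2.3 and 2.4]{FP},
there are regular weights $\omega_k$ such that
\begin{equation}\label{approx}
[\omega_k]_{A_{p'}}\le N,\qquad \omega_k\to\omega\ \text{ and }\
\omega_k^{1-p}\to\omega^{1-p}\quad\text{a.e.\ and in }L^1_{\rm loc}.
\end{equation}
If $\omega$ is continuous and positive, the convergence is locally uniform.

\subsection{Dyadic boxes and a covering lemma}
For a half-open dyadic cube $I$ of side $\ell$, let $\tau(I)$ be the largest
integer power of $2$ not exceeding $\ell(\int_I\omega^{-n})^{1/n}$. A \emph{box} is
a set
\[
Q=I\times J,\qquad J=\big(j\tau(I),(j+1)\tau(I)\big],\quad j\in\mathbb Z .
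\]
It has \emph{generation} $k$ if $\ell=2^{-k}$. We write $\tau_Q=\tau(I)$, $d_Q$ for
the diameter of $I$, $x_Q$ for its center, $t_Q$ for the right endpoint of $J$, and
$X_Q=(x_Q,t_Q)$. The height $\tau_Q$ is comparable to $h_{d_Q}(x_Q)$. If $I'$ is a
child of $I$, then $c\tau(I)\le\tau(I')\le\tau(I)/2$. Thus the generations are
nested partitions of $\R^{n+1}$. The measure of the parent of a box is at most $N$
times that of the box, both for $\mu$ and for $m$.

The next lemma is the stacking argument of Krylov and Safonov \cite{KS}.

\begin{lemma}\label{stack}
For countably many cubes $I_i$, numbers $t_i\in\R$, $\tau_i>0$, and $L\ge1$,
\[
\mu\Big(\bigcup_iI_i\times(t_i-\tau_i,t_i)\Big)\le\frac{L+1}L\,
\mu\Big(\bigcup_iI_i\times(t_i,t_i+L\tau_i)\Big).
\]
The same holds with time reversed.
\end{lemma}
\begin{proof}
Fix $x$, and let $(a,b)$ be a component of the section over $x$ of the second
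union. If $(t_i,t_i+L\tau_i)\subset(a,b)$, then
$(t_i-\tau_i,t_i)\subset(a-\frac{b-a}L,b)$. Sum over the components and integrate
against $\omega^{-n}dx$.
\end{proof}

\subsection{The ABP estimate and two solvability theorems}
Let $\bS_\nu=\{a\in\bS:\nu I\le a\le\nu^{-1}I\}$ and
$\cP(M)=\max_{a\in\bS_\nu}a_{ij}M_{ij}$. We write
\[
\cL w=w_t-\omega(x)a_{ij}(x,t)D_{ij}w,\qquad a\ \text{measurable with values in }\bS_\nu .
\]
By \eqref{ell}, $F(D^2u,x,t)-F(D^2v,x,t)=a_{ij}D_{ij}(u-v)$ for some such $a$.

\begin{theorem}[Krylov \cite{Kr76}, Tso \cite{Tso}; see {\cite[Theorem 2.13]{FP}}]
\label{ABP}
Let $U\subset B_r(x_0)\times(-\infty,t_0)$ be open and bounded. If
$w\in\cW^{2,1}_{n+1}(U,\omega)\cap C(\overline U)$ and $w\le0$ on
$\partial U\cap\{t<t_0\}$, then
$w\le Nr^{\frac n{n+1}}\|(\cL w)^+\|_{L^{n+1}(U,\mu)}$ in $U$.
\end{theorem}

\begin{theorem}[Krylov]\label{Kry}
\textup{(a)} Suppose that $\omega$ is regular, $F$ satisfies \eqref{ell}, and
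$F-\cP$ and $f$ are bounded. Then for any $q>n+2$, problem \eqref{eqn} has a
solution in $W^{2,1}_q(\Omega_T)$.

\textup{(b)} Let $q>n$, and let $F(M,x)$ satisfy \eqref{ell} and \textup{(X)} with
$\theta_1\le\theta(n,\nu,q,\Omega)$. For each $g\in L^q(\Omega)$ there is a unique
$v\in W^{2,q}(\Omega)$ with $F(D^2v,x)=g$ and $v|_{\partial\Omega}=0$. It satisfies
$\|v\|_{W^{2,q}}\le N(n,\nu,q,\Omega,R_0)\|g\|_{L^q}$.
\end{theorem}

Part (a) is the case of \cite[Theorem 1.9]{Kr18} in which the convex principal part
is $\omega\cP$. Part (b) is proved in \cite{Kr13}; see also
\cite[Chapter 10]{KrBook}.

\section{A prop-up lemma and linear estimates}\label{sec-lin}

In this section and the next, $\omega$ is regular, but the constants depend on it
only through $K_0$. A function to which $\cL$ is applied on an open set $U$ is
assumed to lie in $W^{2,1}_{n+1}(U)\cap C(\overline U)$.

\subsection{The prop-up lemma}

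\begin{lemma}\label{prop}
Let $\rho\in(0,1)$, $h=h_r(x_0)$ and $0<S\le h/\rho$. Suppose that $w\ge0$ and
$\cL w\ge0$ in $B_r(x_0)\times(s,s+S)$, and that $w(\cdot,s)\ge1$ on a ball
$B_{\rho r}(y)\subset B_r(x_0)$. Then $w\ge c(\rho)$ on
\[
B_{\rho r/2}(y)\times[s,s+S]\qquad\text{and on}\qquad
B_{(1-\rho)r}(x_0)\times[s+\rho h,s+S].
\]
\end{lemma}
\begin{proof}
We may assume that $x_0=0$, $s=0$ and $r=h=1$. With $\gamma=n/\nu^2$, put
\[
\varphi_{z,\sigma}(x)=\frac{(\sigma/|x-z|)^\gamma-1}{4^\gamma-1},\qquad
\sigma/4\le|x-z|\le\sigma .
\]
Then $\cL\varphi_{z,\sigma}\le0$, whatever the weight. The function equals $1$ on
the inner sphere and $0$ on the outer one, and it is at least $c_0>0$ for
$|x-z|\le3\sigma/4$.

\textbf{Step 1.} Let $k(t)=\min\{1,\inf_{B_{\rho/2}(y)\times[0,t]}w\}$, so that
$k(0)=1$. Comparison with $k(t)\varphi_{y,\rho}$ gives $w\ge c_0k(t)$ on
$B_{3\rho/4}(y)\times[0,t]$. Apply Theorem \ref{ABP} to
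\[
c_0k(t)\Big(1-\frac{16|x-y|^2}{9\rho^2}\Big)-w
\quad\text{on}\quad B_{3\rho/4}(y)\times(t,t+\epsilon).
\]
Since $\omega^{n+1}d\mu=\omega\,dx\,dt$, \eqref{size} shows that this function is at
most $N\rho^{-2}\epsilon^{1/(n+1)}c_0k(t)$. Hence $k(t+\epsilon)\ge c_0k(t)/4$
whenever $\epsilon\le\epsilon(\rho)$ and $t+\epsilon\le S$. Iteration proves the
first assertion.

\textbf{Step 2.} Suppose that $B_\sigma(z)\subset B_1$ and that $w\ge b>0$ on
$B_{\sigma/4}(z)\times[s',S]$. Let $H=N_1h_\sigma(z)$ and $t'\in[s'+H,S]$. Apply
Theorem \ref{ABP} to $\varphi_{z,\sigma}(x)-(t'-t)/H-w/b$ on the product of the
annulus with $(t'-H,t')$. Applying $\cL$ to this function gives at most $1/H$, so
\[
w(\cdot,t')/b\ge\varphi_{z,\sigma}-N\big(h_\sigma(z)/H\big)^{\frac n{n+1}}.
\]
Fix $N_1$ so that the last term is at most $c_0/2$. Then $w\ge c_0b/2$ on
$B_{3\sigma/4}(z)\times[s'+H,S]$. In particular, this holds on
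$B_{\sigma/4}(z')\times[s'+H,S]$ whenever $|z'-z|\le\sigma/2$.

Let $\sigma\le\rho$. Starting from Step 1 and moving along a segment, we reach any
point of $B_{1-\rho}$ from $y$ in at most $5/\sigma$ such moves. By \eqref{height},
they take total time at most $N\sigma^{\varepsilon_0}$. This is at most $\rho$ for
a suitable $\sigma=\sigma(\rho)$.
\end{proof}

\subsection{The Green operator}
In this subsection $a$ is smooth and $h_1(0)=1$. Let $f\in L^{n+1}(B_1\times\R)$
have bounded support. We denote by $Gf$ the solution of $\cL z=f$ in $B_1\times\R$
that vanishes on $\partial B_1\times\R$ and for large negative $t$. By
Theorem \ref{ABP}, $Gf(X)=\int g_Xf\,d\mu$ with $g_X\ge0$, and $g_X$ vanishes at
times later than that of $X$. The maximum principle gives two further facts.
\begin{itemize}
\item[(G1)] If $E\subset B_1\times J$ for an interval $J$, then $G1_E\le|J|$.
\item[(G2)] Let $f_1,f_2\ge0$, and let $f_1$ vanish outside a compact set $Z$. Then
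$Gf_1$ attains its maximum on $Z$. If $Gf_1\le Gf_2$ on $Z$, then $Gf_1\le Gf_2$
everywhere.
\end{itemize}
A box $Q$ is \emph{admissible} if $B_{3d_Q}(x_Q)\subset B_1$. Descendants of
admissible boxes are admissible.

\begin{lemma}\label{box}
There is $\eta_0=\eta_0(n,\nu,p,K_0)\in(0,1)$ such that, for every admissible box
$Q$, the following hold.
\begin{itemize}
\item[(i)] If $f\ge0$ vanishes outside $Q$, then
$Gf\le N\tau_Q(\fint_Qf^{n+1}d\mu)^{1/(n+1)}$.
\item[(ii)] If $E\subset Q$, $\mu(E)\ge(1-\eta_0)\mu(Q)$ and $L\ge1$, then
$G1_E\ge c(L)\tau_Q$ on $\overline B_{2d_Q}(x_Q)\times[t_Q,t_Q+L\tau_Q]$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $Q=I\times J$, $\tau=\tau_Q$, $d=d_Q$ and $t_0=t_Q-\tau$.

(i) Let $A=\max Gf$ and $y\in\partial B_{2d}(x_Q)$. In $B_d(y)\times J$, the
function $A-Gf$ is a nonnegative solution, and it equals $A$ at time $t_0$. By
Lemma \ref{prop}, $Gf\le(1-c)A$ on $\{y\}\times J$. Now (G2) and Theorem \ref{ABP}
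on $B_{2d}(x_Q)\times J$ give
$A\le(1-c)A+Nd^{n/(n+1)}\|f\|_{L^{n+1}(\mu)}$. We conclude by \eqref{size}.

(ii) Let $B_\sigma(x_Q)$ be the ball inscribed in $I$, and let $\epsilon<1/2$. Apply
Theorem \ref{ABP} to
\[
\psi=t-t_0-\epsilon\tau\sigma^{-2}|x-x_Q|^2-G1_E
\quad\text{on}\quad B_\sigma(x_Q)\times(t_0,t_0+\epsilon\tau).
\]
Since $\cL\psi\le1_{Q\setminus E}+N\epsilon\tau\sigma^{-2}\omega$, \eqref{size} gives
$\psi\le N\tau\big(\eta_0^{1/(n+1)}+\epsilon^{1+1/(n+1)}\big)$. Choose $\epsilon$
and then $\eta_0$ so that this is at most $\epsilon\tau/4$. Then
$G1_E\ge\epsilon\tau/2$ on $B_{\sigma/2}(x_Q)\times\{t_0+\epsilon\tau\}$, and we
apply Lemma \ref{prop} in $B_{3d}(x_Q)$.
\end{proof}

\begin{lemma}\label{sojourn}
For $\delta\in(0,1)$ there is $\kappa=\kappa(\delta)>0$ such that $G1_E\ge\kappa$ on
$\overline C_\kappa$ whenever $E\subset C_1$ and $|E|\ge\delta|C_1|$.
\end{lemma}
\begin{proof}
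By \eqref{Ainf}, $\mu(E)\ge\delta'=c\delta^p$. Fix $L\ge1$ and $\xi>0$, depending
only on $\eta_0$, such that $L(1-\xi)\ge(1+\xi)(L+1)(1-\eta_0)$. The \emph{stack} of
a box $P=I\times J$ is $\hat P=I\times(t_P,t_P+L\tau_P)$. Choose $\rho=\rho(\delta)$
so that $C'=B_{1-\rho}\times(-1+\rho,-\rho)$ satisfies
$\mu(C_1\setminus C')\le\xi\delta'$. Then choose $k=k(\delta)$ so that every box of
generation at least $k$ that meets $C'$ is admissible and lies, with its stack, in
$B_1\times(-1,-\rho/2)$.

Let $E\subset C_1$ be any set with $\mu(E)\ge\delta'$, and put $E'=E\cap C'$. Call a
box $Q$ \emph{dense} if $\mu(E'\cap Q)>(1-\eta_0)\mu(Q)$. If some box of generation
$k$ is dense, then Lemma \ref{box}(ii) and Lemma \ref{prop} give
$G1_E\ge c(\delta)$ on $B_{1/2}\times[-\rho/4,0]$.

Otherwise, let $Q_i$ be the maximal dense boxes of generation greater than $k$, and
let $P_i$ be their parents. The $Q_i$ are disjoint and cover almost all of $E'$, and
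no $P_i$ is dense. Selecting the maximal $P_i$, we see that
$\mu(E')\le(1-\eta_0)\mu(\bigcup P_i)$. By Lemma \ref{stack}, the set
$\hat E=\bigcup\hat P_i\subset C_1$ satisfies
\[
\mu(\hat E)\ge(1+\xi)\mu(E).
\]
On the closure of $\hat P_i$, (G1) and Lemma \ref{box}(ii) give
$G1_{\hat P_i}\le N\tau_{Q_i}\le NG1_{E\cap Q_i}$. By (G2),
$G1_{\hat P_i}\le NG1_{E\cap Q_i}$ everywhere. Summing over $i$, we get
$G1_{\hat E}\le NG1_E$.

Now replace $E$ by $\hat E$ and repeat. Since $\mu(C_1)=|B_1|$, the first
alternative occurs after at most $N(\delta)$ steps.
\end{proof}

\begin{lemma}\label{gehring}
Let $I_0=[0,\ell_0)^n$, where $\ell_0$ is the largest power of $2$ with
$4\sqrt n\,\ell_0\le1$. There is $p_0=p_0(n,\nu,p,K_0)\in(1,n+1)$ such that
$G|f|\le N\|f\|_{L^{p_0}(\mu)}$ in $B_1\times(-1,0]$ whenever $f$ vanishes outside
$I_0\times(-1,0)$.
\end{lemma}
\begin{proof}
Put $q=(n+1)/n$, fix $X\in B_1\times(-1,0]$, and let $g(y,s)=e^sg_X(y,s)$ on the
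strip $\Sigma=I_0\times\R$. All boxes contained in $\Sigma$ are admissible. For such
a box $Q$, let $Q^-=Q-(0,\tau_Q)$. By Lemma \ref{box} and (G2),
\[
Gf\le N\Big(\fint_Qf^{n+1}d\mu\Big)^{\frac1{n+1}}G1_{Q^-}
\]
for all $f\ge0$ vanishing outside $Q$. As $\tau_Q\le N$, duality gives
\begin{equation}\label{RH}
\Big(\fint_Qg^q\,d\mu\Big)^{1/q}\le N\fint_{Q^-}g\,d\mu .
\end{equation}
By (G1), $\int_\Sigma g\,d\mu\le N$. Using \eqref{RH} on the largest boxes in
$\Sigma$, we find that $\int_\Sigma g^qd\mu\le N$ and that the averages of $g^q$
over these boxes are at most $\lambda_0^q$, with $\lambda_0\le N$.

For $\lambda\ge\lambda_0$, let $Q_i$ be the maximal boxes in $\Sigma$ on which the
average of $g^q$ exceeds $\lambda^q$. By \eqref{RH}, the average of $g$ over $Q_i^-$
exceeds $c\lambda$. Lemma \ref{stack} with $L=1$ and the dyadic maximal inequality
yield
\[
\int_{\{g>\lambda\}}g^q\,d\mu\le N\lambda^q\mu\Big(\bigcup Q_i\Big)
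\le N\lambda^q\mu\Big(\bigcup Q_i^-\Big)
\le N\lambda^{q-1}\int_{\{g>c\lambda/2\}}g\,d\mu .
\]
As in Gehring's lemma, multiply by $\epsilon\lambda^{\epsilon-1}$ and integrate over
$(\lambda_0,k)$. With $g_k=\min\{g,k\}$ we get
\[
\int_\Sigma g^qg_k^\epsilon\,d\mu\le\lambda_0^\epsilon\int_\Sigma g^q\,d\mu
+N\epsilon\int_\Sigma g^qg_k^\epsilon\,d\mu .
\]
Fix $\epsilon$ small and let $k\to\infty$. Then
$\int_\Sigma g^{q+\epsilon}d\mu\le N$, and we take $p_0=(q+\epsilon)'$.
\end{proof}

\subsection{Estimates for measurable coefficients}
From now on, $p_0$ is the exponent of Lemma \ref{gehring} for the ellipticity
constant $\nu/2$. For $C=C_r(X)$ we write
\[
[f]_C=h_r(x)\Big(\fint_C|f|^{p_0}d\mu\Big)^{1/p_0}.
\]

\begin{proposition}\label{linear}
Let $a$ be measurable, let $C=C_r(X)$, let $U\subset C$ be open, and let
$\delta\in(0,1)$.
\begin{itemize}
\item[(i)] If $w\le0$ on $\partial U$ below the top of $C$, then
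$w\le N[1_U(\cL w)^+]_C$ in $U$.
\item[(ii)] If $|C\setminus U|\ge\delta|C|$, $w\le0$ on $\partial U\cap C$, and
$w\le A$ in $U$ with $A\ge0$, then
\[
w\le(1-\kappa)A+N[1_U\cL w]_C\quad\text{in }U\cap C_{\kappa r}(X),\qquad
\kappa=\kappa(\delta)>0 .
\]
\item[(iii)] If $w$ is defined in $C$, then
\[
\Big|C\cap\Big\{h_r(x)|w_t|>N(\delta)\big(\osc_Cw+[\cL w]_C\big)\Big\}\Big|
\le\delta|C| .
\]
\end{itemize}
\end{proposition}
\begin{proof}
Mollifying $a$ gives operators $\cL_k$ with smooth coefficients such that
$\cL_kw\to\cL w$ in $L^{n+1}$. Hence in (i) and (ii) we may take $a$ smooth.

(i) Choose coordinates in which $B_r(x)$ is inscribed in $I_0$, the top of $C$ is at
time $0$, and $h_1(0)=1$. Then $w\le G(1_U(\cL w)^+)$ in $U$, and
Lemma \ref{gehring} applies.

(ii) Normalize $C$ and put $z=G1_{C\setminus U}$. Then $0\le z\le1$, $z=0$ on
$\partial'C$, and $\cL z=0$ in $U$. Apply (i) to $w-A(1-z)$ and use
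Lemma \ref{sojourn}.

(iii) Normalize $C$ and put $f=\cL w$. Following Lin, we change the operator. Let
$\cL^0$ have the coefficients $a^0=a-\frac\nu2D^2w/|D^2w|$, with $a^0=a$ where
$D^2w=0$. Then $a^0\in\bS_{\nu/2}$. Since
$|w_t|\le|f|+\sqrt n\,\nu^{-1}\omega|D^2w|$,
\[
\cL^0w=f+\tfrac\nu2\,\omega|D^2w|\ge c|w_t|-2|f| .
\]
Let $\cL_k^0$ be smooth approximations of $\cL^0$, with Green operators $G_k$.
Suppose that $E=C\cap\{|w_t|>\lambda\}$ has measure greater than $\delta|C|$. Apply
(i), for $\cL^0_k$, to $c\lambda G_k1_E-(w-\inf_Cw)$, and evaluate at the origin. By
Lemma \ref{sojourn},
\[
c\lambda\kappa(\delta)\le\osc_Cw+N[f]_C+N[\cL^0_kw-\cL^0w]_C .
\]
The last term tends to $0$, and (iii) follows.
\end{proof}

\section{Estimates of the time derivative}\label{sec-time}

Since $\Omega$ is a bounded $C^{1,1}$ domain, for all $x\in\R^n$, $r>0$ and
$\epsilon\in(0,1)$ we have
\begin{equation}\label{geom}
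\begin{gathered}
|B_r(x)\setminus\Omega|\ge c|B_r|\quad\text{if }B_{r/2}(x)\not\subset\Omega,\\
|\{y\in B_r(x)\cap\Omega:\dist(y,\partial\Omega)<\epsilon r\}|\le N\epsilon|B_r| .
\end{gathered}
\end{equation}
In this section, all cylinders and boxes lie in $\{t\le0\}$.

\subsection{Auxiliary results}
In the next two lemmas, $w$ is continuous on $\R^n\times(-\infty,0]$, vanishes for
$x\notin\Omega$, and belongs to $W^{2,1}_{n+1}(\Omega\times(-\infty,0))$. We put
$f=\cL w$ for $x\in\Omega$ and $f=0$ otherwise.

\begin{lemma}\label{local}
Let $C=C_r(X)$ and $\delta\in(0,1)$. For some $\kappa\in(0,1)$ depending only on
$n,\nu,p,K_0,\Omega$,
\begin{gather}
\sup_{C_{r/2}(X)}|w|\le N\fint_C|w|\,d\mu+N[f]_C,\label{sup}\\
\osc_{C_{\kappa r}(X)}w\le(1-\kappa)\osc_Cw+N[f]_C,\label{osc}\\
\Big|C_{r/2}(X)\cap\Big\{h_r(x)|w_t|>N(\delta)\big(\osc_Cw+[f]_C\big)\Big\}\Big|
\le\delta|C| .\label{meas}
\end{gather}
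\end{lemma}
\begin{proof}
Normalize $C$; this preserves \eqref{geom}.

\emph{Proof of \eqref{sup}.} For $Y=(y,s)\in\overline C_1$, put
$\varrho(Y)=\min\{1-|y|,1+s\}$. By \eqref{Ainf} and \eqref{height}, there is
$k=k(n,p)$ such that, for $\rho\le\varrho(Y)$,
\[
C_\rho(Y)\subset C_1,\qquad\varrho\ge\varrho(Y)-\rho\ \text{ on }C_\rho(Y),\qquad
\mu(C_\rho(Y))\ge c\rho^k .
\]
Suppose that $\varrho^kw$ has a positive maximum over $\overline C_1$, attained at
$Y$. Put $A=w(Y)$ and $\rho=\epsilon\varrho(Y)$, so that $w\le(1-\epsilon)^{-k}A$ on
$C_\rho(Y)$. Let $U=C_\rho(Y)\cap\{w>A/2\}$. If $|U|\ge|C_\rho(Y)|/2$, then
$A\rho^k\le N\int_{C_1}|w|\,d\mu$. Otherwise Proposition \ref{linear}(ii), applied
to $w-A/2$ with $\kappa'=\kappa(1/2)$, gives
\[
A/2\le(1-\kappa')\big((1-\epsilon)^{-k}-1/2\big)A+N\rho^{-k}[f]_{C_1}.
\]
For a small fixed $\epsilon$, this implies $A\rho^k\le N[f]_{C_1}$. In both cases
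$\max\varrho^kw$ is bounded by the right side of \eqref{sup}. The same holds for
$-w$, and $\varrho\ge1/2$ on $C_{1/2}$.

\emph{Proof of \eqref{osc}.} Suppose that $B_{1/2}\subset\Omega$, and let $b$ be the
mean of $\sup_Cw$ and $\inf_Cw$. For one choice of sign, the set
$C_{1/2}\cap\{\pm(w-b)>0\}$ fills at most half of $C_{1/2}$. Apply
Proposition \ref{linear}(ii) to $\pm(w-b)$ on that set. If
$B_{1/2}\not\subset\Omega$, then $\inf_Cw\le0\le\sup_Cw$. By \eqref{geom}, we can
apply Proposition \ref{linear}(ii) to both $\pm w$, on $C\cap\{\pm w>0\}$, and add
the results.

\emph{Proof of \eqref{meas}.} We have $w_t=0$ for $x\notin\Omega$. By \eqref{geom},
for a suitable $\epsilon=\epsilon(\delta)$ the points of $C_{1/2}$ with $x\in\Omega$
and $\dist(x,\partial\Omega)<2\epsilon$ have measure at most $\delta|C|/2$. By
\eqref{height}, the rest of $C_{1/2}\cap(\Omega\times\R)$ is covered, up to a null
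set, by at most $N(\epsilon)$ cylinders $C_\epsilon(Y)\subset C\cap(\Omega\times\R)$.
Apply Proposition \ref{linear}(iii) to each of them, with $\delta/(2N(\epsilon))$ in
place of $\delta$.
\end{proof}

We fix $p_1\in(p_0,n+1)$ and put $q=pp_1/(n+1)$, so that $1<q<p$. We also fix
$\Lambda=\Lambda(n)$ so large that, for every box $Q$, the radius $r_Q=\Lambda d_Q$
satisfies $Q\subset\overline{C_{r_Q/2}(X_Q)}$. By \eqref{height}, we then have
$2\tau_Q\le h_{r_Q}(x_Q)\le N\tau_Q$.

\begin{lemma}\label{key}
For each $\eta\in(0,1)$ there is $L=L(\eta)\ge1$ such that, for every box $Q$, with
$C^*=C_{Lr_Q}(X_Q)$,
\begin{align*}
\frac1{\tau_Q}\osc_Qw+\fint_Q|w_t|\,dm
&\le\eta\Big(\fint_Q|w_t|^qdm\Big)^{1/q}+\frac\eta{\tau_Q}\fint_{C^*}|w|\,d\mu\\
&\quad+N(\eta)\Big(\fint_{C^*}|f|^{p_0}d\mu\Big)^{1/p_0}.
\end{align*}
\end{lemma}
\begin{proof}
Let $C=C_{r_Q}(X_Q)$. By \eqref{meas} and \eqref{Ainf}, we have
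$\tau_Q|w_t|\le N_\eta(\osc_Cw+[f]_C)$ on $Q$ outside a set of $m$-measure at most
$\eta^{q/(q-1)}m(Q)$. On that set we use H\"older's inequality. Thus the left side
of the asserted inequality is at most
\[
\eta\Big(\fint_Q|w_t|^qdm\Big)^{1/q}+\frac{N_\eta+1}{\tau_Q}\Big(\osc_Cw+[f]_C\Big).
\]
Now use \eqref{osc} $j$ times and then \eqref{sup}. With $L=2\kappa^{-j}$ this gives
\[
\osc_Cw\le N(1-\kappa)^j\fint_{C^*}|w|\,d\mu+N(j)[f]_{C^*}.
\]
It remains to choose $j$ so that $(N_\eta+1)N(1-\kappa)^j\le\eta$.
\end{proof}

\subsection{The sharp function of $u_t$}
For a function $V$ on $\{t\le0\}$, we define
\[
\cM V(X)=\sup_{\overline C\ni X}\Big(\fint_C|V|^qdm\Big)^{1/q},\qquad
V^\#(X)=\sup_{Q\ni X}\ \inf_{b\in\R}\fint_Q|V-b|\,dm,
\]
where $C$ runs over the cylinders $C_r(Y)$ and $Q$ over the boxes. By \eqref{mu-m},
\begin{equation}\label{Mmu}
\Big(\fint_C|V|^{p_1}d\mu\Big)^{1/p_1}\le N\cM V(X)\qquad\text{for }X\in\overline C .
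\end{equation}
For $V\in L^p(m)$ we have
\begin{equation}\label{FS}
\|\cM V\|_{L^p(m)}\le N\|V\|_{L^p(m)},\qquad
\|V\|_{L^p(m)}\le N\|V^\#\|_{L^p(m)} .
\end{equation}
Both have the usual proofs. If the closure of a cylinder of radius at most $2r$
meets $\overline{C_r(y,s)}$, then it lies in
$\overline B_{5r}(y)\times[s-2h_{5r}(y),s+h_{5r}(y)]$, a set of measure at most
$Nm(C_r(y,s))$. Vitali's lemma and interpolation then give the first inequality,
since $q<p$. For the second, let $V^*$ be the maximal function of $V$ over boxes.
The measures of the ancestors of a box tend to infinity, so $\{V^*>\lambda\}$ is a
union of maximal boxes. On each of them the average of $|V|$ is at most
$N_1\lambda$. The weak type inequality on these boxes gives
\[
m\{V^*>(N_1+1)\lambda\}\le2\epsilon\,m\{V^*>\lambda\}+m\{V^\#>\epsilon\lambda\},
\]
which we integrate against $\lambda^{p-1}d\lambda$ with $\epsilon$ small.

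The following a priori estimate is the main step of the paper.

\begin{theorem}\label{apriori}
Let $\omega$ be regular and satisfy \eqref{Ap}. Let $F$ satisfy \eqref{ell} and
\textup{(T)}, with any $\theta_2\ge0$ and $T_0\in(0,\infty]$. If
$u\in W^{2,1}_p(\Omega_T)$ solves \eqref{eqn}, then
\[
\|u_t\|_{L^p(m)}\le N\Big(\|f\|_{L^p(m)}+\theta_2^\gamma\|D^2u\|_{L^p(\Omega_T,\omega)}
+T_0^{-1}\|u\|_{L^p(m)}\Big),
\]
where $\gamma=1/p_0-1/p_1$ and $N=N(n,\nu,p,K_0,\Omega)$.
\end{theorem}
\begin{proof}
Extend $u$, $D^2u$ and $f$ by zero to $\{t\le0\}$, and put $V=u_t$. We claim that,
for every $\eta\in(0,1)$,
\begin{equation}\label{sharp}
V^\#\le N\eta\,\cM V+N(\eta)\big(\cM f+\theta_2^\gamma\cM(\omega D^2u)
+T_0^{-1}\cM u\big),
\end{equation}
where the first constant $N$ does not depend on $\eta$. Since
$\|\omega D^2u\|_{L^p(m)}=\|D^2u\|_{L^p(\Omega_T,\omega)}$ and $V\in L^p(m)$, the
theorem follows from \eqref{FS} and \eqref{sharp} by taking $\eta$ small.

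Fix a box $Q=I\times J$ and a point $X\in Q$, and write $\tau=\tau_Q$. Take $L$ and
$C^*$ from Lemma \ref{key}. Let $C^{**}=C_{2Lr_Q}(X_Q)$, and let $J^{**}$ be its
time interval. For $0\le s\le\tau$, \eqref{height} gives
\begin{equation}\label{shift}
C^*-(0,s)\subset C^{**},\qquad Q-(0,s)\subset\overline{C_{r_Q}(X_Q)} .
\end{equation}
Also $\mu(C^{**})\le N\mu(C^*)$, with $N$ independent of $\eta$.

\smallskip
\textbf{Case 1: $|J^{**}|>T_0$.} Then $\tau\ge c(\eta)T_0$. As $F(0,x,t)=0$, we have
$\cL u=f$ for some operator $\cL$. By Lemma \ref{key} with $w=u$ and \eqref{Mmu},
$\fint_Q|V|\,dm$ is bounded by the right side of \eqref{sharp} at $X$.

\smallskip
\textbf{Case 2: $|J^{**}|\le T_0$.} We may assume that $J^{**}$ meets $(-T,0)$, since
otherwise $V=0$ on $Q$. Take $\bar F(M,x)$ from (T) for the interval
$J^{**}\cap(-T,0)$, and put $\bar f=u_t-\omega\bar F(D^2u,x)$. Then
$|\bar f|\le|f|+\beta(F,\bar F)\,\omega|D^2u|$ on $\Omega_T$, and $\bar f=0$
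elsewhere. Note that $\beta(F,\bar F)\le N$ and that the density of $\mu$ does not
depend on $t$. Hence (T), H\"older's inequality and \eqref{Mmu} give
\[
\Big(\fint_{C^{**}}|\bar f|^{p_0}d\mu\Big)^{1/p_0}
\le N\big(\cM f+\theta_2^\gamma\cM(\omega D^2u)\big)(X)=:A .
\]
For $0<s\le\tau$, let $w_s(x,t)=u(x,t)-u(x,t-s)$. Since $\omega$ and $\bar F$ are
independent of $t$, there is an operator $\cL_s$ with
\[
\cL_sw_s=\bar f(x,t)-\bar f(x,t-s)\quad\text{in }\Omega\times(-\infty,0).
\]
We have $w_s(x,t)=\int_0^sV(x,t-s')\,ds'$ and $\partial_tw_s=V(x,t)-V(x,t-s)$. By
\eqref{shift} and \eqref{Mmu},
\[
\frac1\tau\fint_{C^*}|w_s|\,d\mu+\Big(\fint_Q|\partial_tw_s|^qdm\Big)^{1/q}
\le N\cM V(X),
\]
with $N$ independent of $\eta$. Therefore Lemma \ref{key} yields
\begin{equation}\label{ws}
\frac1\tau\osc_Qw_s+\fint_Q|\partial_tw_s|\,dm\le N\eta\,\cM V(X)+N(\eta)A,
\qquad0<s\le\tau .
\end{equation}

Now let $\bar V(x)=\fint_JV(x,t)\,dt=w_\tau(x,t_Q)/\tau$. Then
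\[
|\bar V(x)-\bar V(x_Q)|\le\frac1\tau\osc_Qw_\tau\qquad\text{for }x\in I .
\]
On the other hand, for a.e.\ $x\in I$,
\[
\fint_J|V(x,t)-\bar V(x)|\,dt\le\fint_J\fint_J|V(x,t)-V(x,t')|\,dt\,dt'
\le\frac2\tau\int_0^\tau\fint_J|\partial_tw_s(x,t)|\,dt\,ds .
\]
Average these two inequalities over $I$ against $\omega^{1-p}dx$ and use \eqref{ws}.
We obtain
\[
\fint_Q|V-\bar V(x_Q)|\,dm\le N\eta\,\cM V(X)+N(\eta)A .
\]
This proves \eqref{sharp}.
\end{proof}

\section{Proofs of Theorems \ref{thm-W2p} and \ref{thm-max}}\label{sec-proof}

We need the following elliptic estimate. Estimates of this type are due to Byun,
Lee and Palagachev \cite{BLP} and to Dong and Krylov \cite{DK}. The version used
here is derived from Theorem \ref{Kry}(b) in Appendix \ref{app-ell}.

\begin{lemma}\label{elliptic}
There are $\bar p>\max\{p,n+2\}$ and $\theta_1>0$, depending only on
$n,\nu,p,K_0,\Omega$, with the following property. Let $\omega$ be regular and
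satisfy \eqref{Ap}, and let $F(M,x)$ satisfy \eqref{ell} and \textup{(X)}. Then
\[
\|D^2v\|_{L^p(\Omega,\omega)}\le N(R_0)\,\|F(D^2v,\cdot)\|_{L^p(\Omega,\omega)}
\]
for all $v\in W^{2,\bar p}(\Omega)$ that vanish on $\partial\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm-W2p} and \ref{thm-max}]
The same approximation serves for both theorems.

\smallskip
\textbf{Step 1. Approximation.} Take $\omega_k$ from \eqref{approx}, with
corresponding measures $\mu_k$ and $m_k$. All previous results are used with $K_0$
replaced by the bound in \eqref{approx}. Put $\phi=\omega^{-1/p'}f$, so that
$\|\phi\|_{L^p}=\|f\|_{L^p(m)}$, and let
\[
f_k=\omega_k^{1/p'}\max\{-k,\min\{\phi,k\}\},\qquad F_k=\max\{F,\cP-k\}.
\]
This cut-off of $F$ is Krylov's \cite{Kr18}. Then $f_k$ is bounded, $f_k\to f$ a.e.,
and $\|f_k\|_{L^p(m_k)}\le\|f\|_{L^p(m)}$. The function $F_k$ satisfies \eqref{ell}
and $\cP-k\le F_k\le\cP$, and it equals $F$ for $|M|\le ck$. If $F$ satisfies (X) or
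(T), then so does $F_k$, with $\max\{\bar F,\cP-k\}$ in place of $\bar F$. By
Theorem \ref{Kry}(a), problem \eqref{eqn} with data $\omega_k,F_k,f_k$ has a solution
$u_k\in W^{2,1}_{\bar p}(\Omega_T)$. We extend $u_k$ and $f_k$ by zero and put
$V_k=\partial_tu_k$.

\smallskip
\textbf{Step 2. Uniform bounds.} In the setting of Theorem \ref{thm-max}, we apply
Theorem \ref{apriori} with $\theta_2=0$ and $T_0=\infty$, and get
\begin{equation}\label{Vk}
\|V_k\|_{L^p(m_k)}\le N\|f\|_{L^p(m)} .
\end{equation}
In the setting of Theorem \ref{thm-W2p}, Lemma \ref{elliptic} on a.e.\ time slice
gives
\begin{equation}\label{Hk}
\|D^2u_k\|_{L^p(\Omega_T,\omega_k)}\le N(R_0)\|V_k-f_k\|_{L^p(m_k)} .
\end{equation}
Insert this in Theorem \ref{apriori}, and choose $\theta_2$ so small that the term
with $V_k$ is absorbed. We get
$\|V_k\|_{L^p(m_k)}\le N\|f\|_{L^p(m)}+NT_0^{-1}\|u_k\|_{L^p(m_k)}$. The same
argument applies on $\Omega\times(-T,t)$ for each $t\le0$. Hence
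$y(t)=\int_\Omega|u_k(x,t)|^p\omega_k^{1-p}dx$ satisfies
\[
y(t)\le T^{p-1}\int_{\Omega\times(-T,t)}|V_k|^pdm_k
\le N(T,T_0)\Big(\|f\|^p_{L^p(m)}+\int_{-T}^ty\Big).
\]
By Gronwall's inequality, \eqref{Vk} holds in this setting too, with $N$ depending
also on $R_0,T_0,T$.

\smallskip
\textbf{Step 3. Strong convergence of $V_k$.} Bounds in this step may depend on
$\omega$ and $f$, but not on $k$. By \eqref{approx}, the functions $\omega_k$ and
$\omega_k^{-j}$, $0<j\le p-1$, are uniformly integrable on $\Omega$. By H\"older's
inequality, $\|f_k\|_{L^{n+1}(\mu_k)}$ is bounded, and by \eqref{size},
$[f_k]_{C_r(X)}\le Nr^{n/(n+1)}\|f_k\|_{L^{n+1}(\mu_k)}$. Thus Theorem \ref{ABP},
\eqref{osc} and \eqref{height} show that the $u_k$ are uniformly bounded and
equicontinuous. Along a subsequence, $u_k\to u$ uniformly on $\overline\Omega_T$.

The function $w_{k,s}=u_k(x,t)-u_k(x,t-s)$ solves a linear equation with weight
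$\omega_k$ and right side $f_k(x,t)-f_k(x,t-s)+e_{k,s}$, where
\[
e_{k,s}=\omega_k(x)\big[F_k(M,x,t)-F_k(M,x,t-s)\big],\qquad M=D^2u_k(x,t-s).
\]
We claim that this right side tends to $0$ in $L^{p_0}(\Omega_T,\mu_k)$ as $s\to0$,
uniformly in $k$. For the first two terms this follows from
\[
\|f_k-f_k(\cdot,\cdot-s)\|_{L^p(m_k)}\le\|\phi-\phi(\cdot,\cdot-s)\|_{L^p}.
\]
In Theorem \ref{thm-max}, $e_{k,s}=0$. In Theorem \ref{thm-W2p}, \eqref{Hk} shows
that $e_{k,s}$ is bounded in $L^{n+1}(\mu_k)$, and that $|\{|D^2u_k|>R\}|\to0$ as
$R\to\infty$, uniformly in $k$. Where $|D^2u_k(x,t-s)|\le R$, we have
\[
|e_{k,s}|\le\omega_k\sup_{|M|\le R}|F(M,x,t)-F(M,x,t-s)| .
\]
The supremum tends to $0$ in $L^1$ as $s\to0$, because $F$ is Lipschitz in $M$.
Hence $e_{k,s}\to0$ in measure, uniformly in $k$. As $p_0<n+1$, the claim follows.

By equicontinuity, we also have $\sup|w_{k,s}|\to0$ uniformly in $k$. Apply
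\eqref{meas} with a fixed $r$ so large that $\Omega_T\subset C_{r/2}$ for all the
weights $\omega_k$. It shows that $V_k-V_k(\cdot,\cdot-s)\to0$ in measure as
$s\to0$, uniformly in $k$. The $V_k$ are uniformly integrable, since
$\int_E|V_k|\le\|V_k\|_{L^p(m_k)}(\int_E\omega_k)^{1/p'}$. So the convergence holds in
$L^1$, and averaging in $s$ gives
\[
\lim_{s\to0}\ \sup_k\|V_k-w_{k,s}/s\|_{L^1(\Omega_T)}=0 .
\]
For fixed $s$, the functions $w_{k,s}/s$ converge uniformly as $k\to\infty$.
Therefore $V_k$ is a Cauchy sequence in $L^1(\Omega_T)$, and its limit is $u_t$. By
\eqref{Vk} and Fatou's lemma along a subsequence,
$\|u_t\|_{L^p(m)}\le N\|f\|_{L^p(m)}$.

\smallskip
\textbf{Step 4. The equation.} The functions $g_k=\omega_k^{-1}(V_k-f_k)$ converge
in measure to $g=\omega^{-1}(u_t-f)$. They are bounded in
$L^p(\Omega_T,\omega_k)$, and
\[
\int_E|g_k|^n\le\|g_k\|^n_{L^p(\Omega_T,\omega_k)}
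\Big(\int_E\omega_k^{-\frac n{p-n}}\Big)^{1-\frac np},\qquad\frac n{p-n}\le p-1 .
\]
Hence $g_k\to g$ in $L^n(\Omega_T)$. Along a subsequence,
$g_k(\cdot,t)\to g(\cdot,t)$ in $L^n(\Omega)$ for a.e.\ $t$.

For a.e.\ $t$, $u_k(\cdot,t)$ is a strong solution, hence an $L^n$-viscosity
solution, of $F_k(D^2u_k,x,t)=g_k$. For $\varphi\in W^{2,n}$, we have
$F_k(D^2\varphi,x,t)\to F(D^2\varphi,x,t)$ in $L^n$ by dominated convergence. These
convergences and the uniform convergence of $u_k$ are the hypotheses of the
stability theorem \cite[Theorem 3.8]{CCKS}. It shows that $u(\cdot,t)$ is an
$L^n$-viscosity solution of $F(D^2u,x,t)=g(\cdot,t)$.

If $F,f,\omega$ are continuous and $\omega>0$, then $F_k,f_k,\omega_k$ are continuous
and converge locally uniformly. Each $u_k$ is a viscosity solution of its parabolic
equation \cite{CKS}, and hence $u$ is a viscosity solution of \eqref{eqn}. This
proves Theorem \ref{thm-max}.

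\smallskip
\textbf{Step 5. End of the proof of Theorem \ref{thm-W2p}.} By \eqref{Vk} and
\eqref{Hk}, a subsequence of $\omega_k^{1/p}D^2u_k$ converges weakly in $L^p$. Since
$\omega_k^{-1/p}\to\omega^{-1/p}$ in $L^{p'}(\Omega)$, the limit is
$\omega^{1/p}D^2u$. This gives \eqref{W2p}. In particular,
$u(\cdot,t)\in W^{2,n}(\Omega)$ for a.e.\ $t$. An $L^n$-viscosity solution in
$W^{2,n}$ satisfies its equation a.e.\ \cite[Section 3]{CCKS}, so $u$ solves
\eqref{eqn}.

Finally, H\"older's inequality gives
$\cW^{2,1}_p(\Omega_T,\omega)\subset\cW^{2,1}_{n+1}(\Omega_T,\omega)$. The difference
$w$ of two solutions satisfies $\cL w=0$ for some $\cL$, so $w=0$ by
Theorem \ref{ABP}.
\end{proof}

\appendix
\section{Proof of Remark \ref{rem}(c)}\label{app-sharp}

Let $\alpha=n/(p-1)\in(0,1]$ and $\omega=|x|^\alpha$, so that
$\omega^{1-p}=|x|^{-n}$. Take $\Omega=B_1$, $T=1$, and $\zeta\in C_c^\infty(B_1)$
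equal to $1$ near $0$. Put
\[
v=\zeta(x)\big[(t+1)^2+2b(t+1)|x|^{2-\alpha}\big],\qquad
b=\frac1{(2-\alpha)(n-\alpha)} .
\]
The function $f=v_t-\omega\Delta v$ is bounded and equals $2b|x|^{2-\alpha}$ near
$x=0$. Hence $f\in L^p(\Omega_T,\omega^{1-p})$.

Suppose that $u$ is a solution with this $f$, as in either theorem. Then
$u\in L^p(\Omega_T,|x|^{-n})$, because $u_t$ lies in this space and $u(\cdot,-1)=0$.
By continuity, $u(0,t)=0$ for all $t$. Away from $x=0$, $u-v$ is a bounded strong
solution of $w_t=\omega\Delta w$, and it vanishes on $\partial'\Omega_T$. Compare it
with $\pm\epsilon|x|^{2-n}$, or with $\pm\epsilon\log|x|$ if $n=2$, and let
$\epsilon\to0$. We get $u=v$. This is impossible, since $v(0,t)=(t+1)^2$. \qed

\section{Proof of Lemma \ref{elliptic}}\label{app-ell}

We use the level set method of Caffarelli and Peral \cite{CP}. Since $p'\le p/n$, we
have $\omega\in A_{p/n}$. Thus, for some $s\in(n,p)$, the operator
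$M_sg=(M|g|^s)^{1/s}$ is bounded on $L^p(\R^n,\omega)$, where $M$ is the uncentered
Hardy--Littlewood operator. Also $\omega(E)\le N(|E|/|B|)^{\varepsilon_1}\omega(B)$
for $E\subset B$, with some $\varepsilon_1\in(0,1)$; here
$\omega(E)=\int_E\omega\,dx$. Fix $\bar p>\max\{n+2,p/\varepsilon_1\}$, and choose
$\theta_1$ so that Theorem \ref{Kry}(b) applies with the exponents $s$ and $\bar p$.
Constants may now depend on $R_0$. Integrals over balls are taken over their
intersection with $\Omega$, and $F[y]$ stands for $F(D^2y,x)$.

\smallskip
\textbf{Step 1. A local estimate.} Let $B$ be a ball of radius $r\le r_0(\Omega)$,
and let $y\in W^{2,\bar p}(\Omega)$ vanish on $\partial\Omega\cap2B$. Then
\begin{equation}\label{loc}
\int_B|D^2y|^{\bar p}\le N\int_{2B}\big(|F[y]|+r^{-2}|y|\big)^{\bar p}.
\end{equation}
To see this, let $B_\rho\subset B_R$ be concentric with $B$, where
$r\le\rho<R\le2r$. Apply Theorem \ref{Kry}(b) to $\zeta y$, where $\zeta$ is a
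cut-off function equal to $1$ on $B_\rho$ and supported in $B_{(\rho+R)/2}$. Outside
$B_\rho$ use $|F[\zeta y]|\le N|D^2(\zeta y)|$. After interpolating the gradient
term, we get
\[
\int_{B_\rho}|D^2y|^{\bar p}\le N_1\int_{B_R\setminus B_\rho}|D^2y|^{\bar p}
+\frac12\int_{B_R}|D^2y|^{\bar p}
+N\int_{2B}\Big(|F[y]|+\frac{|y|}{(R-\rho)^2}\Big)^{\bar p}.
\]
Add $N_1\int_{B_\rho}|D^2y|^{\bar p}$ to both sides and divide by $N_1+1$. The
coefficient of $\int_{B_R}|D^2y|^{\bar p}$ is then less than $1$, and the standard
iteration over the radii gives \eqref{loc}.

\smallskip
\textbf{Step 2. Comparison.} Put $g=F[v]$, and extend $g$ and $D^2v$ by zero. Let
$O_\lambda=\{M_s(D^2v)>\lambda\}$ and $\lambda_0=N_2\|g\|_{L^s}$. By
Theorem \ref{Kry}(b), we can fix $N_2$ so that $\sup|Dv|\le\lambda_0$ and, for
$\lambda\ge\lambda_0$, all balls in $O_\lambda$ have radius at most $r_0$. Fix such a
$\lambda$. Cover $O_\lambda$ by Whitney balls $B\subset O_\lambda$ of bounded overlap
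with $4B\not\subset O_\lambda$.

Let $B$ be one of them, of radius $r$. Suppose that it contains a point of $\Omega$
at which $M_sg\le\epsilon\lambda$, where $\epsilon<1$. Let
$z\in W^{2,\bar p}(\Omega)$ solve $F[z]=g1_{\Omega\setminus2B}$ with zero boundary
values. Then $y=v-z$ satisfies $a_{ij}D_{ij}y=g1_{2B}$ with $a\in\bS_\nu$. Hence
$b=\max|y|$ is attained in $\overline{2B}$, and one of the nonnegative functions
$b\pm y$ vanishes at a point of $\overline{2B}$. We apply to it the Harnack
inequality if $4B\subset\Omega$. Otherwise we apply the boundary weak Harnack
inequality together with \eqref{geom}; see \cite[Chapter 9]{GT}. This gives
\[
\osc_{2B}y\le Nr^2\epsilon\lambda\quad\text{if }4B\subset\Omega,\qquad
\sup_\Omega|y|\le Nr^2\epsilon\lambda\quad\text{otherwise}.
\]
Lin's estimate \cite{Lin} states that, for some $\gamma=\gamma(n,\nu)>0$, on any ball
$B'\subset\Omega$ of radius $\rho$,
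\[
\Big(\fint_{B'}|D^2y|^\gamma\Big)^{1/\gamma}\le N\rho^{-2}\osc_{B'}y
+N\Big(\fint_{B'}|a_{ij}D_{ij}y|^n\Big)^{1/n}.
\]
We discard a boundary strip and cover the rest of $B\cap\Omega$ by small balls, as
in the proof of \eqref{meas}. For any $\delta>0$ and a sufficiently small
$\epsilon=\epsilon(\delta)$, we obtain
\begin{equation}\label{ysmall}
|\{x\in B\cap\Omega:|D^2y|>\lambda\}|\le\delta|B| .
\end{equation}

Next we estimate $z$. If $4B\subset\Omega$, let $l$ be the first order Taylor
polynomial of $v$ at the center of $B$, minus the value of $y$ there. Otherwise,
take $x_0\in\partial\Omega\cap4B$. Let $l=b'\psi$, where
$\psi\in C^{1,1}(\overline\Omega)$ is a fixed function equal to
$\dist(\cdot,\partial\Omega)$ near $\partial\Omega$, and $b'$ is the inner normal
derivative of $v$ at $x_0$. Note that $|b'|\le\lambda$. Since
$4B\not\subset O_\lambda$ and $s>n$, Morrey's inequality and the bounds for $y$ give,
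in both cases,
\[
|z-l|\le Nr^2\lambda,\qquad|D^2l|\le N\lambda\qquad\text{in }\Omega\cap2B .
\]
Moreover, $z-l=0$ on $\partial\Omega\cap2B$ and $|F[z-l]|\le N\lambda$ in
$\Omega\cap2B$. By \eqref{loc}, $\int_B|D^2z|^{\bar p}\le N\lambda^{\bar p}|B|$. For
$A\ge2$, take $\delta=A^{-\bar p}$ in \eqref{ysmall}. Then
$|B\cap\{|D^2v|>A\lambda\}|\le NA^{-\bar p}|B|$.

\smallskip
\textbf{Step 3. Conclusion.} Summing over the Whitney balls, we find for
$\lambda\ge\lambda_0$ that
\[
\omega\{|D^2v|>A\lambda\}\le NA^{-\bar p\varepsilon_1}\omega(O_\lambda)
+\omega\{M_sg>\epsilon\lambda\}.
\]
Integrate against $\lambda^{p-1}d\lambda$. With all norms taken in
$L^p(\Omega,\omega)$,
\[
\|D^2v\|^p\le NA^{p-\bar p\varepsilon_1}\|D^2v\|^p+N(A)\|g\|^p
+(A\lambda_0)^p\omega(\Omega).
\]
Since $M_sg\ge c\lambda_0$ on $\Omega$, the last term is at most $N(A)\|g\|^p$. As
$\bar p\varepsilon_1>p$, we absorb the first term on the right by taking $A$ large.
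\qed

\end{document}
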